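\documentclass[amssymb,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\begin{document}

\title{Exact Chiral Sum Rules for Scalar and Pseudoscalar Tetraquark Currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the local tetraquark currents of the $[(\mathbf{\bar 3},\mathbf{3})\oplus(\mathbf{3},\mathbf{\bar 3})]$ chiral multiplets. For one combination of them, we show that the difference between the scalar and pseudoscalar correlation functions vanishes at zero separation. This gives three spectral sum rules, with weights $1$, $s$ and $s\ln s$. They hold to all orders in $\alpha_s$ for $m_u=m_d=0$ and any $m_s$, and they involve no continuum threshold, Borel mass or factorization of condensates. We obtain the same sum rules for the mixing with the $\bar qq$ current. In the three-flavor chiral limit the only condensate that enters can be eliminated, and the scale of the spectrum is tied to the pion decay constant $F$. If the scalar channel is described by one pole and a parity-symmetric continuum, the mass of the pole must lie below $2\sqrt3\,\pi F\simeq1.0$ GeV.
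\end{abstract}

\maketitle

\section{Introduction}

Quark-antiquark states account for most light mesons, but they describe the lowest scalars poorly. The $f_0(500)$, $\kappa(800)$, $a_0(980)$ and $f_0(980)$ are light for $P$-wave states, and their masses are ordered as in a tetraquark nonet~\cite{Jaffe}. Their structure is still debated~\cite{Pelaez}. QCD sum rules~\cite{SVZ} approach this question through the correlation functions of local currents.

Building on the work of Cohen and Ji~\cite{CohenJi}, H.-X.~Chen sorted the local scalar and pseudoscalar tetraquark currents into chiral multiplets~\cite{Chen}. For the two ``non-exotic'' $[(\mathbf{\bar 3},\mathbf{3})\oplus(\mathbf{3},\mathbf{\bar 3})]$ multiplets, Ref.~\cite{Chen} evaluated the operator product expansion (OPE) at leading order up to dimension eight and found masses between $400$ and $1100$ MeV. It also identified the obstacles: the dependence on the threshold $s_0$, the two-meson continuum, and the omitted high-dimensional and instanton terms.

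Several of these effects have been studied separately. Lee and Kochelev modeled instantons and the two-pion state~\cite{LeeKochelev}, Kojo and Jido went to dimension twelve~\cite{KojoJido}, and radiative corrections were computed in Refs.~\cite{Groote,CidMora}. The most complete analysis known to us~\cite{Li} treats all light scalar four-quark currents at next-to-leading order, with condensates up to dimension ten. Its main uncertainty is the factorization of these condensates. All of these analyses need a truncated OPE and a model of the continuum.

Sum rules for chiral order parameters need neither. The examples we follow are Weinberg's sum rules~\cite{Weinberg}, their derivation from the OPE~\cite{BDLW}, and the logarithmic sum rule for the pion mass difference~\cite{DGMLY}. Analogs of Weinberg's sum rules for scalar $\bar qq$ currents are known~\cite{Bijnens}, and logarithmic moments have been used to determine four-quark condensates at a finite scale~\cite{DonoghueGolowich}. Also close to our work is the meson evolution of Buras and G\'erard~\cite{BurasGerard}, which describes the suppression of the product of two left-handed quark densities as the scale increases.

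In this paper we shall derive exact sum rules for the tetraquark currents of Ref.~\cite{Chen}. Let $\rho_S$ and $\rho_P$ be the spectral densities of the scalar current defined in Eq.~(\ref{eq:current}) and of its pseudoscalar partner, and let $v$ be its vacuum expectation value. We shall show that
\begin{equation}
\int ds\,(\rho_P-\rho_S)=0\,,\qquad
\int ds\,s\,(\rho_P-\rho_S)=0\,,\qquad
\int ds\,s\ln\frac{s}{\bar s}\,(\rho_P-\rho_S)=16\pi^2v^2\,,
\label{eq:main}
\end{equation}
where $\bar s$ is arbitrary and the integrals are defined by Eq.~(\ref{eq:sumrules}). The key step is that every eight-quark operator in the product of two such currents grows more slowly with the renormalization scale than the two currents together. To our knowledge these sum rules are new.

They rest on the same assumptions as Weinberg's: the OPE and the renormalization group at short distances, with the usual power counting for small instantons~\cite{Instanton}. We also assume that chiral symmetry is broken by $\langle\bar qq\rangle\neq0$. A pole ansatz enters only in Sec.~\ref{sec:mass}.

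The plan is as follows. Sec.~\ref{sec:currents} defines the currents, and Sec.~\ref{sec:chiral} determines the short-distance behavior of their products. Sec.~\ref{sec:sumrule} derives the sum rules, Sec.~\ref{sec:mass} applies them to the scalar mass, and Sec.~\ref{sec:summary} collects the results. The mixing matrices are calculated in Appendix~\ref{app:matrices}, and Appendix~\ref{app:condensate} shows that $v\neq0$.

\section{Scalar and Pseudoscalar Currents}
\label{sec:currents}

We work in Euclidean three-flavor QCD with $\theta=0$ and $m_u=m_d=0$. The strange quark mass is arbitrary unless stated otherwise. The fields $q_L$ and $\bar q_R$ are both left-handed Weyl spinors. We label their color and spin by one index $i=1,\dots,6$ and define
\begin{equation}
M=\bar u_{Ri}u_{Li}\,,\qquad
T_r=(\Pi_r)_{ij,kl}\,(\bar u_{Ri}u_{Lk})(\bar d_{Rj}d_{Ll})\,,
\end{equation}
with
\begin{equation}
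\Pi_0=\tfrac14(1-P^c)(1-P^s)\,,\qquad \Pi_1=\tfrac14(1+P^c)(1+P^s)\,.
\end{equation}
Here $P^c$ and $P^s$ exchange the colors and the spins of two quarks. The diquark in $T_0$ has color $\mathbf{\bar3}$ and spin $0$, and that in $T_1$ has color $\mathbf 6$ and spin $1$. Both are antisymmetric in flavor. Hence $T_0$ and $T_1$ are singlets of $SU(2)_L\times SU(2)_R$, while $M$ belongs to $(\frac12,\frac12)$.

They are the $ud\bar u\bar d$ members of the two non-exotic multiplets. In the notation of Ref.~\cite{Chen},
\begin{equation}
\sigma_{1+2}=-8\,(T_0+T_0^\dagger)\,,\qquad \sigma_3=16\,(T_1+T_1^\dagger)\,.
\end{equation}

For each current $J$ we form the scalar $S_J=J+J^\dagger$ and the pseudoscalar $P_J=i(J-J^\dagger)$, and write $v_J=\langle S_J\rangle$. We shall study
\begin{equation}
G_{JJ'}(x)\equiv\langle S_J(x)S_{J'}(0)\rangle-\langle P_J(x)P_{J'}(0)\rangle
=2\,\langle J(x)J'(0)+J^\dagger(x)J'^\dagger(0)\rangle\,.
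\label{eq:G}
\end{equation}
The disconnected part $v_Jv_{J'}$ is kept in $G_{JJ'}$.

\section{Chiral Structure at Short Distances}
\label{sec:chiral}

\subsection{Selection Rule}

Let $n_u$ and $n_d$ count the pairs $\bar u_Ru_L$ and $\bar d_Rd_L$ in $JJ'$, and put $n=n_u+n_d$. For the products $MM$, $MT$ and $TT$ we have $(n_u,n_d)=(2,0)$, $(2,1)$ and $(2,2)$. The product has dimension $3n$.

These two axial charges are conserved to all orders of perturbation theory. Small instantons of total charge $\nu$ shift both by $\nu$, and supply a factor $\Lambda^{9|\nu|}$ up to logarithms~\cite{Instanton}. An operator with charges $(n_u-\nu,n_d-\nu)$ contains at least $2|n_u-\nu|+2|n_d-\nu|$ quark fields. Counting the powers of $\Lambda$ and $m_s$, every term in the OPE of $J(x)J'(0)$ therefore has dimension
\begin{equation}
d\;\geq\;3|n_u-\nu|+3|n_d-\nu|+9|\nu|\;\geq\;3n+3|\nu|\,.
\label{eq:dimension}
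\end{equation}
So $G_{JJ'}$ has no power singularity. In particular, the scalar and pseudoscalar $ud\bar u\bar d$ currents have the same OPE below dimension twelve, to all orders.

The terms with $d>3n$ vanish as a power of $|x|$. Those with $d=3n$ have $\nu=0$. Their operators contain $n$ fields $q_L$ and $n$ fields $\bar q_R$, with no derivatives or gluons.

The left and right isospins of these operators equal $1$, $\frac12$ and $0$ in the three cases. By Fermi statistics, the color-spin indices of the quarks then form the $U(6)$ representation with Young diagram $\lambda=[1,1]$, $[2,1]$ and $[2,2]$, respectively. The same holds for the antiquarks. The currents $T_r$ themselves have $\lambda=[2]$.

A color- and Lorentz-singlet operator is thus specified by a matrix $\mathcal M$ on the representation $\lambda$ that commutes with color and spin rotations. Table~\ref{tab:multiplets} shows that each color-spin multiplet $r$ occurs once. Hence $\mathcal M=\sum_rw_r\Pi_r$, where $\Pi_r$ projects on $r$. We call this operator $O[\mathcal M]$.

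\begin{table}[hbt]
\renewcommand{\arraystretch}{1.3}
\caption{Color-spin multiplets $r$ in each $\lambda$, with their dimensions $d_r$. The entries $\kappa^\lambda$, $\kappa^c_r$ and $\kappa^s_r$ are the eigenvalues of $\sum P^cP^s$, $\sum P^c$ and $\sum P^s$, summed over quark pairs. The last column is Eq.~(\ref{eq:q}).}
\label{tab:multiplets}
\begin{tabular}{c c c c c c c}
\hline\hline
$\lambda$ & $\kappa^\lambda$ & $r=$ (color, spin) & $d_r$ & $\kappa^c_r$ & $\kappa^s_r$ & $q_r$\\ \hline
$[2]$ & $1$ & $(\mathbf{\bar3},0)$ & 3 & $-1$ & $-1$ & $12$\\
 & & $(\mathbf{6},1)$ & 18 & $1$ & $1$ & $26/3$\\ \hline
$[1,1]$ & $-1$ & $(\mathbf{6},0)$ & 6 & $1$ & $-1$ & $6$\\
 & & $(\mathbf{\bar3},1)$ & 9 & $-1$ & $1$ & $20/3$\\ \hline
$[2,1]$ & $0$ & $(\mathbf{10},1/2)$ & 20 & $3$ & $0$ & $10$\\
 & & $(\mathbf{8},1/2)$ & 16 & $0$ & $0$ & $13$\\
 & & $(\mathbf{8},3/2)$ & 32 & $0$ & $3$ & $11$\\
 & & $(\mathbf{1},1/2)$ & 2 & $-3$ & $0$ & $16$\\ \hline
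$[2,2]$ & $0$ & $(\mathbf{15'},0)$ & 15 & $6$ & $0$ & $12$\\
 & & $(\mathbf{15},1)$ & 45 & $2$ & $2$ & $44/3$\\
 & & $(\mathbf{\bar6},2)$ & 30 & $0$ & $6$ & $14$\\
 & & $(\mathbf{\bar6},0)$ & 6 & $0$ & $0$ & $18$\\
 & & $(\mathbf{3},1)$ & 9 & $-2$ & $2$ & $56/3$\\ \hline\hline
\end{tabular}
\end{table}

\subsection{Anomalous Dimensions}

By the same counting, the operators with given $\lambda$ mix only among themselves:
\begin{equation}
\mu\frac{d}{d\mu}O[\mathcal M]=\frac{\alpha_s}{4\pi}\,O[H\mathcal M]+O(\alpha_s^2)\,.
\end{equation}
Since $\mu\,d\alpha_s/d\mu=-18\alpha_s^2/4\pi+\cdots$, an eigenoperator of $H$ with eigenvalue $\gamma$ grows as $\alpha_s(\mu)^{-\gamma/18}$.

There are no penguin diagrams, because no $q_L\bar q_L$ or $q_R\bar q_R$ pair is present. Gluon exchange between two left-handed fields gives $t_i\cdot t_j\,(a+b\,\sigma_i\cdot\sigma_j)$, where $t_i$ are the color generators and $\sigma_i$ the Pauli matrices. For a color singlet the self-energies can be absorbed in $a$. The known eigenvalues $6C_F=8$ and $-2C_F$ of the scalar and tensor bilinears fix $a=0$ and $b=2$. Therefore
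\begin{equation}
H=2\sum_{i<j}t_i\cdot t_j\;\sigma_i\cdot\sigma_j\,,
\end{equation}
summed over all $2n$ fields. This has the form of the color-magnetic interaction, and as in Ref.~\cite{Jaffe} it can be treated with $SU(6)$ methods.

Let $Q^{ak}=\sum_{i=1}^nt_i^a\sigma_i^k$ act on the quarks. The corresponding antiquark operator multiplies $\mathcal M$ by $Q^{ak}$ from the other side. With the indices $a,k$ summed,
\begin{equation}
H\mathcal M=Q^2\mathcal M+\mathcal MQ^2+2\,Q\mathcal MQ-8n\,\mathcal M\,.
\end{equation}
From $t_i\cdot t_j=\frac12P^c-\frac16$ and $\sigma_i\cdot\sigma_j=2P^s-1$, the eigenvalue of $Q^2$ on $r$ is
\begin{equation}
q_r=4n+\frac{n(n-1)}6+2\kappa^\lambda-\kappa^c_r-\frac23\kappa^s_r\,.
\label{eq:q}
\end{equation}
On the vector $w_r$, the operator $H$ acts as the matrix
\begin{equation}
H_{rr'}=(2q_r-8n)\,\delta_{rr'}+2p_{rr'}\,,\qquad
p_{rr'}=\frac1{d_r}\,{\rm tr}(\Pi_rQ\,\Pi_{r'}Q)\geq0\,,\qquad \sum_{r'}p_{rr'}=q_r\,.
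\label{eq:H}
\end{equation}

For the tetraquark currents, Appendix~\ref{app:matrices} gives the eigenvalues
\begin{equation}
\gamma_\pm=\frac{34\pm2\sqrt{241}}3=21.68\,,\ 0.98\,.
\end{equation}
The larger one belongs to
\begin{equation}
T_+=\frac{\sqrt{241}-5}6\,T_0+T_1\,,\qquad
T_++T_+^\dagger=\frac1{16}\Big(\sigma_3-\frac{\sqrt{241}-5}3\,\sigma_{1+2}\Big)\,.
\label{eq:current}
\end{equation}
This eigencurrent is known~\cite{Li}, and it has the color-spin composition of Jaffe's nonet~\cite{Jaffe}. Beyond one loop we use the scale-independent currents
\begin{equation}
\hat M=\lim_{\mu\to\infty}\alpha_s(\mu)^{8/18}M(\mu)\,,\qquad
\hat T=\lim_{\mu\to\infty}\alpha_s(\mu)^{\gamma_+/18}\,T_+(\mu)\,.
\end{equation}
At finite $\mu$, $\hat T$ equals $\alpha_s^{\gamma_+/18}$ times $T_+(\mu)$, with $O(\alpha_s)$ corrections to the coefficients of $T_0$ and $T_1$. From now on $J$ and $J'$ stand for $\hat M$ or $\hat T$, with $\gamma_M=8$ and $\gamma_T=\gamma_+$.

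\subsection{Behavior at Zero Separation}

We evaluate the OPE at $\mu=1/|x|$. The two currents supply a factor $\alpha_s^{(\gamma_J+\gamma_{J'})/18}$. The Wilson coefficients of dimension $3n$ are $O(1)$. The condensates are $O(\alpha_s^{-\gamma_\lambda/18})$, where $\gamma_\lambda$ is the largest eigenvalue of $H$ in the sector $\lambda$. Whatever the values of these condensates, it follows that
\begin{equation}
G_{JJ'}(x)=O\big(\alpha_s(1/|x|)^{\epsilon}\big)\,,\qquad
\epsilon=\frac{\gamma_J+\gamma_{J'}-\gamma_\lambda}{18}\,.
\label{eq:short}
\end{equation}
Higher loops add powers of $\alpha_s$ and do not change $\epsilon$. Up to power corrections, $G_{JJ'}$ depends on $x$ only through $\alpha_s(1/|x|)$. Each derivative with respect to $\ln x^2$ therefore gives one more factor of $\alpha_s$.

For two tetraquark currents, the sign of $\epsilon$ can be read from Table~\ref{tab:multiplets}. The off-diagonal entries of $H$ are non-negative, so $\gamma_\lambda$ cannot exceed the largest row sum, $\max_r(4q_r-8n)$. This gives
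\begin{equation}
\gamma_{[2,2]}\leq\frac{128}3<\frac{68+4\sqrt{241}}3=2\gamma_+\,,
\end{equation}
because $\sqrt{241}>15$. The full matrices of Appendix~\ref{app:matrices} give the exponents in Table~\ref{tab:exponents}. All three are positive, and so
\begin{equation}
\lim_{x\to0}G_{JJ'}(x)=0\,.
\label{eq:zero}
\end{equation}

This is a consequence of the Pauli principle. The product repeats a flavor, which forces its quarks into a less symmetric color-spin state. For the tetraquark, each of the two correlation functions in Eq.~(\ref{eq:G}) diverges roughly as $x^{-12}$, yet their difference goes to zero.

\begin{table}[hbt]
\renewcommand{\arraystretch}{1.3}
\caption{Exponents in Eq.~(\ref{eq:short}). The last column gives the Goldstone residues of Eq.~(\ref{eq:residue}).}
\label{tab:exponents}
\begin{tabular}{c c c c c c}
\hline\hline
$JJ'$ & $\lambda$ & $\gamma_J+\gamma_{J'}$ & $\gamma_\lambda$ & $\epsilon$ & $c_{JJ'}$\\ \hline
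$\hat M\hat M$ & $[1,1]$ & $16$ & $9.68$ & $0.35$ & $4/3$\\
$\hat M\hat T$ & $[2,1]$ & $29.68$ & $22.71$--$22.86$ & $0.38$ & $2/3$\\
$\hat T\hat T$ & $[2,2]$ & $43.37$ & $28.91$--$28.96$ & $0.80$ & $4/3$\\ \hline\hline
\end{tabular}
\end{table}

\section{QCD Sum Rule Analysis}
\label{sec:sumrule}

For $x\neq0$ the spectral representation needs no subtraction. With $\delta\rho=\rho_P-\rho_S$ for the pair $JJ'$,
\begin{equation}
G_{JJ'}(x)=v_Jv_{J'}-\int_0^\infty ds\,\delta\rho(s)\,D(s,x)\,,\qquad
D(s,x)=\frac{k(z)}{4\pi^2x^2}\,,
\label{eq:spectral}
\end{equation}
where $k(z)=zK_1(z)$ and $z=\sqrt s\,|x|$. The function $k$ is positive, decays exponentially at large $z$, and increases to $1$ as $z\to0$.

Put $y=x^2$ and $\Phi(y)=4\pi^2y\,G_{JJ'}$. The Bessel identities $\partial_yk=-\frac s2K_0$ and $y\,\partial_yK_0=-\frac12k$ turn Eq.~(\ref{eq:spectral}) into
\begin{align}
\int ds\,\delta\rho\,k&=4\pi^2y\,v_Jv_{J'}-\Phi\,,\nonumber\\
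\int ds\,\delta\rho\,s\,k&=-4y\,\Phi''\,,\label{eq:moments}\\
-2\int ds\,\delta\rho\,s\,K_0&=16\pi^2v_Jv_{J'}-4\Phi'\,.\nonumber
\end{align}
By Eq.~(\ref{eq:short}) we have $\Phi=O(y\,\alpha_s^\epsilon)$, $\Phi'=O(\alpha_s^\epsilon)$ and $y\Phi''=O(\alpha_s^{1+\epsilon})$.

To bring the last line to a familiar form, we define
\begin{equation}
\ell(s,x)=-2K_0(z)-k(z)\ln\frac{\bar s\,x^2e^{2\gamma_E}}4\,,
\end{equation}
which tends to $\ln(s/\bar s)$ as $x\to0$. Since $\ln x^2=O(1/\alpha_s)$, its second term contributes only $O(\alpha_s^\epsilon)$ to the integral. We obtain our main result,
\begin{equation}
\boxed{\;
\begin{aligned}
\int_0^\infty ds\,\delta\rho(s)\,k(z)&=O(x^2)\,,\\
\int_0^\infty ds\,\delta\rho(s)\,s\,k(z)&=O(\alpha_s^{1+\epsilon})\,,\\
\int_0^\infty ds\,\delta\rho(s)\,s\,\ell(s,x)&=16\pi^2v_Jv_{J'}+O(\alpha_s^{\epsilon})\,,
\end{aligned}\;}
\label{eq:sumrules}
\end{equation}
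with $\alpha_s=\alpha_s(1/|x|)$. For $J=J'=\hat T$, the limit $x\to0$ is Eq.~(\ref{eq:main}). We understand all such integrals as these limits, which are ordinary integrals when they converge absolutely.

The spectral densities are the exact ones, so the two-meson continuum does not have to be separated. The three sum rules with $JJ'=\hat M\hat T$ constrain the mixing of the $\bar qq$ and tetraquark multiplets, which was left open in Ref.~\cite{Chen}.

We now set $m_s=0$ as well and isolate the Goldstone poles. We normalize the decay constant by $\langle0|\bar q\gamma_\mu\gamma_5\frac{\lambda^a}2q|\pi^b\rangle=iFp_\mu\delta^{ab}$, so that its physical value is $92$ MeV. Under $q\to\exp(i\beta\gamma_5\lambda^a/2)q$ with $a=3,8$, a current acquires a phase $e^{-i\beta e_J^a}$, where
\begin{equation}
(e_M^3,e_M^8)=\big(1,1/\sqrt3\big)\,,\qquad (e_T^3,e_T^8)=\big(0,2/\sqrt3\big)\,.
\end{equation}
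The axial Ward identity gives $\langle0|P_J|\pi^a\rangle=e^a_Jv_J/F$, up to a common phase. Hence
\begin{equation}
\rho_P=g^2\delta(s)+\rho_P'\,,\qquad g^2=c_{JJ'}\frac{v_Jv_{J'}}{F^2}\,,\qquad c_{JJ'}=\sum_ae_J^ae_{J'}^a\,.
\label{eq:residue}
\end{equation}
Appendix~\ref{app:condensate} shows that $v_T\neq0$, so $g^2\neq0$ in all three cases.

The three sum rules combine into one with the non-negative weight
\begin{equation}
\chi(s,\bar s)=s\ln\frac s{\bar s}-s+\bar s\,.
\end{equation}
Using $\chi(0,\bar s)=\bar s$, we find for the tetraquark current
\begin{equation}
\frac1{g^2}\int ds\,\chi(s,\bar s)\,\big[\rho_S(s)-\rho_P'(s)\big]=\bar s-12\pi^2F^2\qquad\text{for every }\bar s>0\,.
\label{eq:master}
\end{equation}
No QCD condensate appears here. Apart from $F$, the equation contains only the spectral densities, normalized to the Goldstone residue.

The same equation holds for $\hat M\hat M$, and for $\hat M\hat T$ with $12\pi^2F^2$ replaced by $24\pi^2F^2$. As a check on the coefficient, the Goldstone loop of Ref.~\cite{BurasGerard} with cutoff $\Lambda_0$ multiplies the product of two densities by $1-\Lambda_0^2/(12\pi^2F^2)$ in our normalization.

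The choice of current matters. At a fixed scale, $\sigma_{1+2}$ and $\sigma_3$ also contain the eigencurrent with $\gamma_-$. Its exponent $(2\gamma_--\gamma_{[2,2]})/18\simeq-1.5$ is negative, and only the first sum rule follows for them.

The first sum rule also extends to the $\kappa$ and $a_0$ currents when $m_s=0$, since Eq.~(\ref{eq:dimension}) is then replaced by $d\geq3|4-3\nu|+9|\nu|\geq12$. In the octet channel alone, however, an instanton term $\Lambda^9\langle\bar qq\rangle$ is allowed at dimension twelve. We do not claim the other two sum rules there.

\section{Mass of the Light Scalar Mesons}
\label{sec:mass}

In this section we stay in the three-flavor chiral limit, take $J=J'=\hat T$, and add an assumption. We describe the scalar channel by one pole and by a continuum that is also present in the pseudoscalar channel:
\begin{equation}
\rho_S=f^2\delta(s-m^2)+\rho_c(s)\,,\qquad
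\rho_P=g^2\delta(s)+\rho_c(s)+\omega(s)\,,\qquad\omega\geq0\,.
\label{eq:ansatz}
\end{equation}
The excess $\omega$ is otherwise arbitrary. It includes the $\eta'$ and any excited pseudoscalars. One pole means that the scalar singlet and octet are degenerate, as they are in the chiral limit of the sum rules of Ref.~\cite{Chen}.

The usual ansatz of a pole plus an OPE continuum is a special case, for any threshold $s_0$ common to the two parities, because their OPE densities agree below dimension twelve. The first term that distinguishes the parities is also compatible with $\omega\geq0$. Indeed, $G_{TT}\geq0$ by Appendix~\ref{app:condensate}, so the coefficient of $\alpha_s^\epsilon$ in Eq.~(\ref{eq:short}) is non-negative. If it is nonzero, the second line of Eq.~(\ref{eq:moments}) approaches zero from below, as a positive tail of $\omega$ requires.

The continuum $\rho_c$ cancels in $\delta\rho$. By monotone convergence, the first two sum rules give
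\begin{equation}
\int ds\,\omega=f^2-g^2\,,\qquad\int ds\,s\,\omega=f^2m^2\,.
\label{eq:two}
\end{equation}
We may therefore subtract from $D(s,x)$ in Eq.~(\ref{eq:spectral}) its tangent at $s=m^2$. Since $\partial_s^2D=k/(16\pi^2s)$, the remainder is
\begin{equation}
\frac1{16\pi^2}\int_{m^2}^sds'\,\frac{s-s'}{s'}\,k(\sqrt{s'}|x|)\,.
\end{equation}
It is non-negative, vanishes at the scalar pole, and increases to $\chi(s,m^2)/16\pi^2$ as $x\to0$. Eqs.~(\ref{eq:zero}) and (\ref{eq:residue}) then yield
\begin{equation}
m^2+\frac1{g^2}\int ds\,\chi(s,m^2)\,\omega(s)=12\pi^2F^2\,.
\label{eq:massformula}
\end{equation}
For $m>0$, Eq.~(\ref{eq:two}) prevents $\omega$ from being concentrated at $s=m^2$, so the integral is positive. We conclude that
\begin{equation}
\boxed{\;m<2\sqrt3\,\pi F\;}
\label{eq:bound}
\end{equation}
which is $1.00$ GeV for $F=92$ MeV. The chiral-limit value of $F$ is expected to be somewhat smaller, which would strengthen the bound.

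Information on the pseudoscalars sharpens this result. Suppose that $\omega$ vanishes below some $s_1>m^2$. Eq.~(\ref{eq:two}) gives $\int ds\,(s-m^2)\,\omega=g^2m^2$, and $\chi(s,m^2)/(s-m^2)$ increases with $s$ because $\chi$ is convex. Hence
\begin{equation}
\frac{m^2s_1}{s_1-m^2}\ln\frac{s_1}{m^2}\leq12\pi^2F^2\,,
\end{equation}
with equality when $\omega$ is a single pole at $s_1$. For illustration, a single effective pole at $1.3$ GeV gives $m\simeq0.80$ GeV. The limit $s_1\to m^2$ shows that the constant in Eq.~(\ref{eq:bound}) cannot be improved from these sum rules alone.

Thus a single nonet at $1.2$--$1.5$ GeV, where $P$-wave $\bar qq$ states are expected, cannot satisfy the sum rules with a parity-symmetric continuum. The current $\hat M$ leads to the same bound, so the bound does not by itself decide the quark content of the pole.

Eq.~(\ref{eq:bound}) is conditional on Eq.~(\ref{eq:ansatz}). A large width, or two-meson strength with no pseudoscalar counterpart, adds a positive term to the right-hand side of Eq.~(\ref{eq:massformula}). This term need not be small for the $f_0(500)$. The exact relation in that case is Eq.~(\ref{eq:master}).

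\section{Summary}
\label{sec:summary}

We studied the non-exotic tetraquark currents of Ref.~\cite{Chen} through the difference of their scalar and pseudoscalar correlation functions. Chiral symmetry removes all terms below dimension twelve. For the combination $\sigma_3-3.51\,\sigma_{1+2}$, completed to a scale-independent current, the dimension-twelve terms also vanish at zero separation, as $\alpha_s^{0.80}$.

This gave the three sum rules of Eq.~(\ref{eq:sumrules}), which also hold for the $\bar qq$ current and for the mixed correlation function. They are exact for $m_u=m_d=0$ and any $m_s$, and they are free of the threshold, Borel and factorization ambiguities of earlier tetraquark sum rules. In the three-flavor chiral limit they combine into Eq.~(\ref{eq:master}), whose only scale is $F$. With one scalar pole they imply $m<2\sqrt3\,\pi F$.

We have not determined the separate masses or widths of the four light scalar mesons. The second and third sum rules converge only logarithmically, so a test with spectra known over a finite range must include the short-distance tail. Eqs.~(\ref{eq:short}) and (\ref{eq:zero}) can also be tested directly in Euclidean space with chiral lattice fermions.

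\appendix

\section{Mixing Matrices}
\label{app:matrices}

The coefficients of Eq.~(\ref{eq:H}) satisfy
\begin{equation}
\sum_{r'}p_{rr'}=q_r\,,\qquad d_r\,p_{rr'}=d_{r'}\,p_{r'r}\,.
\label{eq:balance}
\end{equation}
Since $Q$ is a color octet of spin one, $p_{rr'}$ vanishes unless $r'$ occurs in $(\mathbf 8,1)\otimes r$. In particular, spin $0$ is connected only to spin $1$. For $n=2$ these conditions determine everything. In the order of Table~\ref{tab:multiplets},
\begin{equation}
H_{[2]}=\begin{pmatrix}8&24\\4&\frac{44}3\end{pmatrix}\,,\qquad
H_{[1,1]}=\begin{pmatrix}-4&12\\8&\frac83\end{pmatrix}\,.
\end{equation}
The eigenvalues are $(34\pm2\sqrt{241})/3$ and $(-2\pm2\sqrt{241})/3$. The latter agree with those of the scalar $\Delta S=2$ operators~\cite{BMU,BurasGerard}, up to the sign convention.

For larger $n$ we use double commutators. If $X=\sum_rX_r\Pi_r$, then $\frac12[Q,[Q,X]]$ has the eigenvalue $\sum_{r'}p_{rr'}(X_r-X_{r'})$ on $r$. Evaluating this on the four two-quark multiplets gives
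\begin{align}
\tfrac12[Q,[Q,P^s]]&=12P^s+2P^c-4P^cP^s-6\,,\nonumber\\
\tfrac12[Q,[Q,P^c]]&=12P^c+2P^s-6P^cP^s-4\,.
\end{align}
A permutation of two quarks commutes with the generators of all the others, so we can sum these identities over pairs:
\begin{align}
\sum_{r'}p_{rr'}(\kappa^s_r-\kappa^s_{r'})&=12\kappa^s_r+2\kappa^c_r-4\kappa^\lambda-3n(n-1)\,,\nonumber\\
\sum_{r'}p_{rr'}(\kappa^c_r-\kappa^c_{r'})&=12\kappa^c_r+2\kappa^s_r-6\kappa^\lambda-2n(n-1)\,.
\label{eq:rows}
\end{align}

The selection rules leave at most two off-diagonal entries in the rows $(\mathbf{10},\frac12)$ and $(\mathbf1,\frac12)$ of $[2,1]$. The same is true of the rows $(\mathbf{15'},0)$, $(\mathbf{\bar6},2)$ and $(\mathbf{\bar6},0)$ of $[2,2]$. Eq.~(\ref{eq:rows}) fixes these entries. After Eq.~(\ref{eq:balance}) is used, one unknown remains in each matrix, and the remaining rows of Eq.~(\ref{eq:rows}) determine it consistently. The result is
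\begin{equation}
H_{[2,1]}=\begin{pmatrix}0&8&8&0\\10&4&12&2\\5&6&8&1\\0&16&16&8\end{pmatrix}\,,\qquad
H_{[2,2]}=\begin{pmatrix}-8&24&0&0&0\\8&\frac53&10&4&3\\0&15&6&0&3\\0&30&0&4&6\\0&15&10&4&\frac{41}3\end{pmatrix}\,.
\end{equation}

These matrices are symmetrizable by Eq.~(\ref{eq:balance}), and their off-diagonal entries are non-negative. For any positive vector $w$, the largest eigenvalue therefore lies between the smallest and the largest of the ratios $(Hw)_r/w_r$. We find
\begin{align}
H_{[2,1]}\,(70,115,85,216)^T&=(1600,\,2612,\,1936,\,4928)^T\,,\nonumber\\
H_{[2,2]}\,(65,100,92,169,203)^T&=(1880,\,2891\tfrac23,\,2661,\,4894,\,5870\tfrac13)^T\,,
\end{align}
which gives the intervals in Table~\ref{tab:exponents}.

\section{The Tetraquark Condensate}
\label{app:condensate}

Eq.~(\ref{eq:sumrules}) does not depend on this appendix, but dividing by $g^2$ requires $v_T\neq0$. We use the positivity of the QCD measure~\cite{Positivity}. The comparison of a QCD inequality with anomalous dimensions follows the spirit of Ref.~\cite{KKS}.

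We start with $m_u=m_d=m_q>0$ and $m_s>0$ on a lattice with Ginsparg--Wilson fermions. The propagator is $(\mathcal D+m_q)^{-1}$, where $\mathcal D$ is anti-Hermitian and anticommutes with $\gamma_5$. Its block connecting $q_L$ to $\bar q_R$ is the positive operator
\begin{equation}
E=P_L\,\frac{m_q}{m_q^2-\mathcal D^2}\,P_L\,,\qquad P_L=\frac{1-\gamma_5}2\,.
\end{equation}
Smearing the quarks by the gradient flow replaces $E$ by $E_t=K_tEK_t^\dagger\geq0$, where the kernel $K_t$ acts trivially on spin. We use two properties of the flow~\cite{Luscher}. Flowed composite operators become finite after one multiplicative factor per quark field. As $t\to0$ they have an expansion in renormalized local operators, with perturbative coefficients at $\mu=t^{-1/2}$.

Let $e=E_t(x,x)$, a $6\times6$ matrix, and let ${\rm tr}_c$ and ${\rm tr}_s$ be the partial traces over color and spin. In each gauge field, $M_t$ contracts to $-{\rm tr}\,e$, and $T_{1,t}$ contracts to
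\begin{equation}
\frac14\Big[({\rm tr}\,e)^2+{\rm tr}({\rm tr}_se)^2+{\rm tr}({\rm tr}_ce)^2+{\rm tr}\,e^2\Big]
\geq\frac14\Big(1+\frac13+\frac12+\frac16\Big)({\rm tr}\,e)^2\,,
\end{equation}
by the Cauchy--Schwarz inequality. Averaging with the positive measure gives
\begin{equation}
\langle T_{1,t}\rangle\geq\tfrac12\langle M_t\rangle^2\,.
\label{eq:vs}
\end{equation}
Both sides carry the same renormalization factor, so the inequality survives the continuum, infinite-volume and chiral limits.

Suppose that $\langle\hat T\rangle=0$. Then $\langle T_0(\mu)\rangle$ and $\langle T_1(\mu)\rangle$ are both $O(\alpha_s^{-\gamma_-/18})$, while $\langle M(\mu)\rangle^2$ grows as $\alpha_s^{-16/18}$. No operator of lower dimension can enter the small-$t$ expansion, by the counting of Sec.~\ref{sec:chiral}. Thus
\begin{equation}
\frac{\langle T_{1,t}\rangle}{\langle M_t\rangle^2}=O\big(\alpha_s^{(16-\gamma_-)/18}\big)\to0\qquad(t\to0)\,,
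\end{equation}
which contradicts Eq.~(\ref{eq:vs}). Hence $v_T\neq0$.

Finally, $T_+$ is defined by a positive matrix $\mathcal M_+$. In the product $T_{+,t}(x)T_{+,t}(0)$, the four $u$ fields contract to a principal block $N$ of the antisymmetric square $E_t\wedge E_t$, which is positive. The four $d$ fields give the same block. The contraction is therefore ${\rm tr}[(\mathcal M_+\otimes\mathcal M_+)(N\otimes N)]\geq0$, with the color-spin indices paired accordingly. Rescaling by a positive factor and letting $t\to0$ at fixed $x\neq0$ gives $G_{TT}(x)\geq0$.

\end{document}
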